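\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bR{\mathbb{R}}
\def\1{\mathbf{1}}
\def\Tr{\mathrm{Tr}\,}

\title{Free energy density for mean field perturbation of Gibbs states:
a proof by unsharp measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We return to the variational expression, found by Hiai, Mosonyi, Ohno and Petz in 2007,
for the free energy density of a Gibbs state of a quantum spin chain under a continuous
mean field perturbation, and give a short proof of it. The upper bound comes from an
unsharp measurement of the mean field observable, which makes this observable almost
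constant at a negligible cost in entropy and energy. The proof does not use the product
state case, the quantum de Finetti theorem or the extremal decomposition of invariant
states.
\end{abstract}

\section{Introduction}

Thermal equilibrium of a quantum system is a balance between energy and entropy. For a
Hermitian matrix $H$ this is expressed by the {\it Gibbs variational principle}
\begin{equation}\label{F-1.1}
\log\Tr e^{-H}=\max\{S(\rho)-\rho(H):\rho\text{ a state}\}\,,
\end{equation}
where $D(\rho)$ denotes the density matrix of $\rho$ and
$S(\rho):=-\Tr D(\rho)\log D(\rho)$. The maximum is attained at
$D(\rho)=e^{-H}/\Tr e^{-H}$. When $H$ is a sum of local terms on a spin chain, the
principle passes to the thermodynamic limit by subadditivity. A mean field term depends
nonlinearly on an average over the whole chain, and it requires a further argument.

Let $\cA:=\bigotimes_{k\in\bZ}M_d(\bC)$, with local algebras $\cA_\Lambda$, right shift
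$\gamma$ and set of $\gamma$-invariant states $\cS_\gamma(\cA)$. The restriction of a
state $\omega$ to $\cA_{[1,n]}$ is written $\omega_n$. The average of a self-adjoint
$A\in\cA_{[1,\ell(A)]}$ is
$$
s_n(A):={1\over n}\sum_{k=0}^{n-\ell(A)}\gamma^k(A)\in\cA_{[1,n]}\,.
$$
Let $\ffi$ be the Gibbs state of a translation-invariant interaction of finite range,
and for a real continuous function $f$ put
\begin{equation}\label{F-1.2}
Z_\ffi(n,A,f):=\Tr\exp\bigl(\log D(\ffi_n)-nf(s_n(A))\bigr)\,.
\end{equation}
The main theorem of Hiai, Mosonyi, Ohno and Petz \cite[Theorem 3.4]{HMOP} states that
${1\over n}\log Z_\ffi(n,A,f)$ converges, and it gives two variational expressions of
the limit in terms of the mean relative entropy with respect to $\ffi$. It is a
noncommutative form of Varadhan's integral lemma. We reprove it in full as Theorem
\ref{T-3.4} below.

The case of a product state and a one-site observable is due to Petz, Raggio and Verbeure
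\cite{PRV}, and it rests on St\o rmer's quantum de Finetti theorem. In \cite{HMOP} the
upper bound is reduced to that case by cutting the chain into blocks, and the variational
expressions are identified through the Choquet decomposition into ergodic states.
De Roeck, Maes, Neto\v cn\'y and Rey-Bellet \cite{DMNR} treated local Gibbs states in
any dimension and several observables, again by a reduction to product states and
St\o rmer's theorem. A different route to such formulas, followed by Yoneta and Shimizu
\cite{YS}, passes to a commutative problem through Ogata's theorem \cite{Og} that
macroscopic observables are close to commuting matrices. There is also the older
approximating Hamiltonian method, for which we refer to \cite{OCP,BP}.

The difficulty is that \eqref{F-1.1}, applied to \eqref{F-1.2}, contains
$\rho(f(s_n(A)))$, whereas the desired formula calls for $f(\rho(s_n(A)))$. These
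differ when $s_n(A)$ has macroscopic fluctuations. We remove the fluctuations by
measuring $s_n(A)$ with finitely many outcomes, using continuous cutoff functions in
place of spectral projections. The measurement lowers the entropy by a bounded amount.
Since the cutoffs are continuous, it changes the energy by $o(n)$. This gives Lemma
\ref{L-3.2}, which takes the place of the structure theorems mentioned above.

The ingredients of that lemma are familiar in other contexts. Splitting according to the
value of the observable is how the upper bound in the classical Varadhan lemma is proved
\cite[\S4.3]{DZ}. The quadratic partition of unity is borrowed from the IMS localization
of Schr\"odinger operators \cite[\S3.1]{CFKS}, and the entropy estimate is a known
inequality for quantum measurements \cite{Ni}. We are not aware of an earlier use of this
combination for the present theorem. The other steps are not new in substance. The lower
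bound and the averaged block product states occur in \cite{HMOP,DMNR}, and the comparison
of $\ffi_n$ with the local Gibbs state goes back to Araki \cite{Ar1}. The latter is quoted
without proof in \cite{HMOP}; we prove it here.

Section 2 lists the standard facts that we use and establishes this comparison.
Section 3 contains the proof of the theorem. Section 4 comments on where the dimension of
the lattice matters.

\section{Preliminaries}

Besides \eqref{F-1.1}, we use the operator monotonicity of the logarithm, von Neumann's
mean ergodic theorem, and two elementary properties of entropy (see \cite{OP}). The first
is that, for a convex combination of $N$ states of a matrix algebra,
\begin{equation}\label{F-2.1}
\sum_jp_jS(\rho_j)\le S\Bigl(\sum_jp_j\rho_j\Bigr)\le\sum_jp_jS(\rho_j)+\log N\,.
\end{equation}
The second is subadditivity. It implies that the {\it mean entropy} of
$\omega\in\cS_\gamma(\cA)$ exists,
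$$
s(\omega):=\lim_{n\to\infty}{1\over n}S(\omega_n)=\inf_n{1\over n}S(\omega_n)\,,
$$
and that $s$ is weakly* upper semicontinuous, being an infimum of continuous functions.

For self-adjoint $A\in\cA_{[1,\ell(A)]}$ and $B\in\cA_{[1,\ell(B)]}$ we have
$\|s_n(A)\|\le\|A\|$ and $\omega(s_n(A))\to\omega(A)$ for all
$\omega\in\cS_\gamma(\cA)$. Since observables with disjoint supports commute,
\begin{equation}\label{F-2.2}
\|[s_n(A),s_n(B)]\|\le{2(\ell(A)+\ell(B))\|A\|\,\|B\|\over n}\,.
\end{equation}

Fix an interaction $\Phi$ that is translation-invariant and of finite range. Thus
$\Phi(X)=\Phi(X)^*\in\cA_X$ and $\gamma(\Phi(X))=\Phi(X+1)$ for finite nonempty
$X\subset\bZ$, and there is an integer $r\ge1$ such that $\Phi(X)=0$ if
$\mathrm{diam}\,X>r$. Put
$$
L:=\sum_{X\ni0}\|\Phi(X)\|\,,\qquad
H_\Lambda:=\sum_{X\subset\Lambda}\Phi(X)\,,\qquad H_n:=H_{[1,n]}\,.
$$
The {\it local Gibbs state} $\ffi^G_\Lambda$ has density
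$e^{-H_\Lambda}/\Tr e^{-H_\Lambda}$, and we write $\ffi_n^G$ when $\Lambda=[1,n]$. Since
$\|H_{n+m}-H_n-\gamma^n(H_m)\|\le rL$, formula \eqref{F-1.1} shows that
$\log\Tr e^{-H_n}$ is additive in $n$ up to an error $rL$. Hence the {\it pressure}
$P(\Phi):=\lim_n{1\over n}\log\Tr e^{-H_n}$ exists.

The {\it Gibbs state} $\ffi$ is the unique KMS state of $\Phi$ at inverse temperature one
\cite{Ar2}. Every weak* limit point of the local Gibbs states is a KMS state
\cite[\S6.2]{BR}, so
\begin{equation}\label{F-2.3}
\ffi(C)=\lim_{M\to\infty}\ffi^G_{[-M,M]}(C)\qquad\text{for every local }C\,.
\end{equation}
This is the only property of $\ffi$ that we need. The next two lemmas are essentially
due to Araki \cite{Ar1}.

\begin{lemma}\label{L-2.1}
There is a constant $\kappa$, depending only on $r$ and $L$, such that
$$
\|e^{tH_\Lambda}\Phi(X)e^{-tH_\Lambda}\|\le\kappa\|\Phi(X)\|
$$
for all finite $X\subset\Lambda\subset\bZ$ and all $t\in[-1,1]$.
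\end{lemma}

\begin{proof}
We may assume that $\mathrm{diam}\,X\le r$ and, replacing $\Phi$ by $-\Phi$ if necessary,
that $t\ge0$. For $k\ge0$ let $\Lambda_k$ be the set of sites of $\Lambda$ within
distance $kr$ of the interval $[\min X,\max X]$, and let $G_k:=H_{\Lambda_k}$. The sets
$\Lambda_0$ and $\Lambda_k\setminus\Lambda_{k-1}$ have at most $2r$ points each. With
$c:=4rL$ this gives $2\|G_k-G_{k-1}\|\le c$ for $k\ge1$ and $2\|G_k\|\le c(k+1)$ for
$k\ge0$. Put
$$
Q_k(t):=e^{tG_k}\Phi(X)e^{-tG_k}\in\cA_{\Lambda_k}\,,\qquad Q_{-1}:=0\,,\qquad
R_k:=Q_k-Q_{k-1}\,.
$$
For $k\ge1$ the operator $G_k-G_{k-1}$ commutes with $Q_{k-2}$. This is trivial for
$k=1$. For $k\ge2$ each of its terms meets $\Lambda_k\setminus\Lambda_{k-1}$ and
therefore misses $\Lambda_{k-2}$. Hence
$$
R_k'=[G_k,R_k]+[G_k-G_{k-1},R_{k-1}]\,,\qquad R_k(0)=0\,,
$$
and variation of constants yields
$$
\|R_k(t)\|\le c\int_0^te^{c(k+1)(t-u)}\|R_{k-1}(u)\|\,du\,.
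$$
Starting from $\|R_0(t)\|\le e^{ct}\|\Phi(X)\|$, we obtain by induction
$$
\|R_k(t)\|\le e^{c(k+1)t}\,{(ct)^k\over k!}\,\|\Phi(X)\|\,.
$$
Since $\Lambda_k=\Lambda$ for large $k$, summing over $k$ proves the lemma with
$\kappa=\exp(c+ce^c)$.
\end{proof}

\begin{lemma}\label{L-2.2}
Every $\ffi_n$ is faithful. Set
$$
Y_n:=-{1\over n}\log D(\ffi_n)\,,\qquad
B:=P(\Phi)\1+\sum_{\min X=1}\Phi(X)\,,\qquad\ell(B):=r+1\,.
$$
Then
\begin{equation}\label{F-2.4}
\lim_{n\to\infty}\|Y_n-s_n(B)\|=0\,.
\end{equation}
\end{lemma}

\begin{proof}
For $\Lambda=[-M,M]\supset[1,n]$ write $H:=H_\Lambda$,
$H^0:=H_n+H_{\Lambda\setminus[1,n]}$ and $W:=H-H^0$. Each term of $W$ involves one of the
$2r$ sites outside $[1,n]$ that are nearest to it. By Lemma \ref{L-2.1},
$W(t):=e^{-tH}We^{tH}$ therefore has norm at most $K:=2rL\kappa$ for $0\le t\le1$. The
operator $T(t):=e^{-tH^0}e^{tH}$ satisfies $T'=TW(t)$ and $(T^{-1})'=-W(t)T^{-1}$, so
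Gronwall's inequality gives $\|T(1/2)^{\pm1}\|\le e^{K/2}$. As
$T(1/2)^*T(1/2)=e^{H/2}e^{-H^0}e^{H/2}$, we get
$$
e^{-K}e^{-H}\le e^{-H^0}\le e^Ke^{-H}\,.
$$
Normalize the traces, restrict to $\cA_{[1,n]}$, and let $M\to\infty$ using
\eqref{F-2.3}. The result is
\begin{equation}\label{F-2.5}
e^{-2K}D(\ffi_n^G)\le D(\ffi_n)\le e^{2K}D(\ffi_n^G)\,.
\end{equation}
Thus $\ffi_n$ is faithful, and the operator monotonicity of the logarithm gives
$$
\bigl\|nY_n-H_n-(\log\Tr e^{-H_n})\1\bigr\|\le2K\,.
$$
Since $\|ns_n(B)-H_n-nP(\Phi)\1\|\le r(L+|P(\Phi)|)$ for $n>r$, the limit \eqref{F-2.4}
follows.
\end{proof}

The relative entropy of a state $\rho$ of $\cA_{[1,n]}$ with respect to $\ffi_n$ is
$S(\rho,\ffi_n)=n\rho(Y_n)-S(\rho)$. By \eqref{F-2.4} the {\it mean relative entropy} of
every $\omega\in\cS_\gamma(\cA)$ exists, and
\begin{equation}\label{F-2.6}
S_M(\omega,\ffi):=\lim_{n\to\infty}{1\over n}S(\omega_n,\ffi_n)=\omega(B)-s(\omega)\,.
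\end{equation}
In particular, $S_M(\cdot\,,\ffi)$ is weakly* lower semicontinuous.

\section{Mean field perturbation of Gibbs states}

Let $A$ be a local self-adjoint observable, translated so that
$A\in\cA_{[1,\ell(A)]}$. Let $\lambda_{\min}(A)$ and $\lambda_{\max}(A)$ be its extreme
eigenvalues, and let $f:[\lambda_{\min}(A),\lambda_{\max}(A)]\to\bR$ be continuous. The
spectrum of $s_n(A)$ may leave this interval by $O(1/n)$, so we fix a continuous
extension of $f$ to $[-\|A\|,\|A\|]$. The last formula of Theorem \ref{T-3.4} shows that
the choice does not matter. Define
$$
I_A(x):=\inf\{S_M(\omega,\ffi):\omega\in\cS_\gamma(\cA),\ \omega(A)=x\}\,,
$$
with $\inf\emptyset=+\infty$.

By \eqref{F-1.1},
\begin{equation}\label{F-3.1}
{1\over n}\log Z_\ffi(n,A,f)
=\max_\rho\Bigl\{-\rho\bigl(f(s_n(A))\bigr)-{1\over n}S(\rho,\ffi_n)\Bigr\}\,,
\end{equation}
where $\rho$ runs over the states of $\cA_{[1,n]}$. We compare this with the quantity
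obtained by moving $f$ outside the expectation:
\begin{equation}\label{F-3.2}
q_n:=\max_\rho\Bigl\{-f\bigl(\rho(s_n(A))\bigr)-{1\over n}S(\rho,\ffi_n)\Bigr\}\,.
\end{equation}
The first lemma only ensures that the statement of the theorem makes sense.

\begin{lemma}\label{L-3.1}
The limit $E_{A,f}(\omega):=\lim_n\omega(f(s_n(A)))$ exists for each
$\omega\in\cS_\gamma(\cA)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the GNS representation of $\omega$, with cyclic vector $\Omega$, and let $U$
be the unitary given by $U\pi(C)\Omega=\pi(\gamma(C))\Omega$. The vectors
$\pi(s_n(A))\Omega={1\over n}\sum_{k=0}^{n-\ell(A)}U^k\pi(A)\Omega$ converge by the mean
ergodic theorem. For local $C$ we have $\|[s_n(A),C]\|\to0$, so
$\pi(s_n(A))\pi(C)\Omega$ converges too. Hence the bounded sequence $\pi(s_n(A))$
converges strongly, and so do its powers. This proves the claim for polynomials, and
uniform approximation gives it for continuous $f$.
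\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L-3.2}
As $n\to\infty$,
$$
{1\over n}\log Z_\ffi(n,A,f)\le q_n+o(1)\,.
$$
\end{lemma}

\begin{proof}
Given $\eps>0$, choose continuous functions $\chi_1,\dots,\chi_N\ge0$ on
$[-\|A\|,\|A\|]$ with $\sum_j\chi_j^2=1$, such that $\chi_j$ vanishes outside an interval
$J_j$ on which $f$ varies by at most $\eps$. Square roots of the tent functions of a fine
grid will do. Let $\rho$ be the maximizer in \eqref{F-3.1}, put $D:=D(\rho)$, and define
$$
C_j:=\chi_j(s_n(A))\,,\qquad p_j:=\rho(C_j^2)\,,\qquad D(\rho_j):=p_j^{-1}C_jDC_j\,.
$$
Then $\sum_jC_j^2=\1$ and $\sum_jp_j=1$. Indices with $p_j=0$ are omitted; for them
$C_j=0$, since $D$ is invertible. We compare $\rho$ with the states $\rho_j$ in three
respects.

{\it Entropy.} We have $D=\sum_jD^{1/2}C_j^2D^{1/2}$, and $D^{1/2}C_j^2D^{1/2}$ has the
same eigenvalues as $C_jDC_j$. So \eqref{F-2.1} gives
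\begin{equation}\label{F-3.3}
S(\rho)\le\sum_jp_jS(\rho_j)+\log N\,.
\end{equation}

{\it Energy.} Since $\sum_jC_jY_nC_j-Y_n=\sum_jC_j[Y_n,C_j]$,
\begin{equation}\label{F-3.4}
\rho(Y_n)\ge\sum_jp_j\rho_j(Y_n)-\delta_n\,,\qquad\delta_n:=\sum_j\|[Y_n,C_j]\|\,.
\end{equation}
By \eqref{F-2.2} and \eqref{F-2.4}, the sequence $Y_n$ is bounded and
$\|[Y_n,s_n(A)]\|\to0$. Hence $\|[Y_n,\chi(s_n(A))]\|\to0$ for every polynomial $\chi$,
and by uniform approximation for every continuous $\chi$. Therefore $\delta_n\to0$.

{\it Mean field term.} The spectral distribution of $s_n(A)$ in the state $\rho_j$ is
carried by $J_j$, so its mean $\rho_j(s_n(A))$ also lies in $J_j$. As $C_j$ commutes with
$f(s_n(A))$,
\begin{equation}\label{F-3.5}
\rho\bigl(f(s_n(A))\bigr)=\sum_jp_j\rho_j\bigl(f(s_n(A))\bigr)
\ge\sum_jp_jf\bigl(\rho_j(s_n(A))\bigr)-\eps\,.
\end{equation}

Combining \eqref{F-3.3}--\eqref{F-3.5} we obtain
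\begin{align*}
{1\over n}\log Z_\ffi(n,A,f)
&={1\over n}S(\rho)-\rho(Y_n)-\rho\bigl(f(s_n(A))\bigr)\\
&\le\sum_jp_j\Bigl\{-f\bigl(\rho_j(s_n(A))\bigr)-{1\over n}S(\rho_j,\ffi_n)\Bigr\}
+{\log N\over n}+\delta_n+\eps\\
&\le q_n+{\log N\over n}+\delta_n+\eps\,.
\end{align*}
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

To pass from $q_n$ to invariant states, we repeat a maximizer of \eqref{F-3.2}
periodically along the chain.

\begin{lemma}\label{L-3.3}
There are states $\omega^{(m)}\in\cS_\gamma(\cA)$ such that
$E_{A,f}(\omega^{(m)})=f(\omega^{(m)}(A))$ and, as $m\to\infty$,
$$
q_m\le-f(\omega^{(m)}(A))-S_M(\omega^{(m)},\ffi)+o(1)\,.
$$
\end{lemma}

\begin{proof}
Let $m\ge\max\{\ell(A),\ell(B)\}$ and let $\rho$ attain the maximum $q_m$. Let $\psi$ be
the product of copies of $\rho$ over the blocks $[im+1,(i+1)m]$, $i\in\bZ$, and set
$$
\omega=\omega^{(m)}:={1\over m}\sum_{k=0}^{m-1}\psi\circ\gamma^k\in\cS_\gamma(\cA)\,.
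$$

In the state $\psi\circ\gamma^k$, the expectation of $\gamma^i(A)$ is $m$-periodic in
$i$, with average $\omega(A)$. Moreover, $\gamma^i(A)$ and $\gamma^{i'}(A)$ are
uncorrelated when $|i-i'|\ge m+\ell(A)$. So, as $n\to\infty$, the mean of $s_n(A)$ tends
to $\omega(A)$ and its variance is $O(1/n)$. Chebyshev's inequality gives
$(\psi\circ\gamma^k)(f(s_n(A)))\to f(\omega(A))$ for each $k$, whence
$E_{A,f}(\omega)=f(\omega(A))$.

For $0\le k<m$, the restriction of $\psi\circ\gamma^k$ to $\cA_{[1,jm]}$ is a tensor
product of $j-1$ copies of $\rho$ and a state of the remaining sites. Its entropy is
thus at least $(j-1)S(\rho)$. By \eqref{F-2.1} we get $S(\omega_{jm})\ge(j-1)S(\rho)$,
and so
$$
s(\omega)\ge{1\over m}S(\rho)\,.
$$
For $C\in\{A,B\}$, the terms with $k\le m-\ell(C)$ in the sum defining $\omega(C)$ add
up to $\rho(s_m(C))$. Hence
$$
|\omega(C)-\rho(s_m(C))|\le{\ell(C)\|C\|\over m}\,.
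$$
The last two estimates, with \eqref{F-2.4} and \eqref{F-2.6}, give
$S_M(\omega,\ffi)\le{1\over m}S(\rho,\ffi_m)+o(1)$. By the uniform continuity of $f$ we
also have $f(\omega(A))=f(\rho(s_m(A)))+o(1)$. Adding these two relations proves the
lemma.
\end{proof}

We can now prove \cite[Theorem 3.4]{HMOP}.

\begin{thm}\label{T-3.4}
Let $\ffi$ be the Gibbs state of a translation-invariant interaction of finite range,
$A$ a local self-adjoint observable and $f$ a real continuous function on
$[\lambda_{\min}(A),\lambda_{\max}(A)]$. Then ${1\over n}\log Z_\ffi(n,A,f)$ converges
as $n\to\infty$, and its limit $p_\ffi(A,f)$ satisfies
\begin{align*}
p_\ffi(A,f)
&=\sup\{-E_{A,f}(\omega)-S_M(\omega,\ffi):\omega\in\cS_\gamma(\cA)\}\\
&=\max\{-f(\omega(A))-S_M(\omega,\ffi):\omega\in\cS_\gamma(\cA)\}\\
&=\max\{-f(x)-I_A(x):x\in[\lambda_{\min}(A),\lambda_{\max}(A)]\}\,.
\end{align*}
\end{thm}

\begin{proof}
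Denote the first two expressions on the right by $V$ and $V'$. The maximum $V'$ is
attained, because the function is upper semicontinuous on the weakly* compact set
$\cS_\gamma(\cA)$. Grouping the states by the value $x=\omega(A)$ shows that the third
expression equals $V'$, and that it is attained at $x=\omega(A)$ for any maximizer
$\omega$.

Write $z_n:={1\over n}\log Z_\ffi(n,A,f)$. Taking $\rho=\omega_n$ with
$\omega\in\cS_\gamma(\cA)$ in \eqref{F-3.1} and \eqref{F-3.2} gives
$V\le\liminf_nz_n$ and $V'\le\liminf_nq_n$. Lemma \ref{L-3.2} gives
$\limsup_nz_n\le\limsup_nq_n$, and Lemma \ref{L-3.3} gives
$\limsup_nq_n\le\min\{V,V'\}$. Therefore
$$
V'\le\liminf_nq_n\le V\le\liminf_nz_n\le\limsup_nz_n\le\limsup_nq_n\le V'\,,
$$
and equality holds throughout.
\end{proof}

\begin{remark}\label{R-3.5}
The state $\ffi$ entered this section only through its local faithfulness and
\eqref{F-2.4}. The theorem therefore holds for every locally faithful state satisfying
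\eqref{F-2.4} with some local self-adjoint $B$. Conditions of this kind are studied in
\cite{JPT} under the name of log weak Gibbs states. The same proof applies with
$\ffi_n^G$ in place of $\ffi_n$, in which case \eqref{F-2.4} is immediate and Lemma
\ref{L-2.1} is not needed. It then gives
$$
\lim_{n\to\infty}{1\over n}\log\Tr\exp\bigl(-H_n-nf(s_n(A))\bigr)
=P(\Phi)+p_\ffi(A,f)\,.
$$
\end{remark}

\section{Concluding remarks: the role of the dimension}

Lemma \ref{L-3.2} makes no use of the geometry of the lattice. Its proof needs only two
bounded sequences of Hermitian matrices, $Y_n$ and $s_n(A)$, whose commutator tends to
zero in norm. The block construction of Lemma \ref{L-3.3} is available in every
dimension, see \cite[\S4]{DMNR}.

One-dimensionality is essential in Section 2. The proof of Lemma \ref{L-2.1} relies on
the fact that an interval gains a bounded number of sites each time it is enlarged by the
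range of the interaction. In higher dimensions the comparison \eqref{F-2.5} can fail for
translation-invariant interactions of finite range, even if the constant is allowed to
grow subexponentially in the volume. This was recently shown by Pettinari \cite{Pe}; see
also Wesle \cite{We}.

\begin{thebibliography}{99}

\bibitem{Ar1}
H. Araki, Gibbs states of a one dimensional quantum lattice,
{\it Comm. Math. Phys.} {\bf 14} (1969), 120--157.

\bibitem{Ar2}
H. Araki, On uniqueness of KMS states of one-dimensional quantum lattice systems,
{\it Comm. Math. Phys.} {\bf 44} (1975), 1--7.

\bibitem{BR}
O. Bratteli and D. W. Robinson,
{\it Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{BP}
J.-B. Bru and W. de Siqueira Pedra, Non-cooperative equilibria of Fermi systems with long
range interactions, {\it Mem. Amer. Math. Soc.} {\bf 224} (2013), no. 1052.

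\bibitem{CFKS}
H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, {\it Schr\"odinger Operators},
Springer, 1987.

\bibitem{DZ}
A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed.,
Springer, 1998.

\bibitem{DMNR}
W. De Roeck, C. Maes, K. Neto\v cn\'y and L. Rey-Bellet, A note on the non-commutative
Laplace--Varadhan integral lemma, {\it Rev. Math. Phys.} {\bf 22} (2010), 839--858;
arXiv:0808.0293.

\bibitem{HMOP}
F. Hiai, M. Mosonyi, H. Ohno and D. Petz, Free energy density for mean field perturbation
of states of a one-dimensional spin chain, {\it Rev. Math. Phys.} {\bf 20} (2008),
335--365; arXiv:0706.4148.

\bibitem{JPT}
V. Jak\v si\'c, C.-A. Pillet and C. Tauber, Approach to equilibrium in
translation-invariant quantum systems: some structural results, arXiv:2204.00440.

\bibitem{Ni}
M. A. Nielsen, Characterizing mixing and measurement in quantum mechanics,
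{\it Phys. Rev. A} {\bf 63} (2001), 022114.

\bibitem{Og}
Y. Ogata, Approximating macroscopic observables in quantum spin systems with commuting
matrices, {\it J. Funct. Anal.} {\bf 264} (2013), 2005--2033; arXiv:1111.5933.

\bibitem{OP}
M. Ohya and D. Petz, {\it Quantum Entropy and Its Use}, Springer, 1993.

\bibitem{OCP}
L. W. J. den Ouden, H. W. Capel and J. H. H. Perk, Systems with separable many-particle
interactions. II, {\it Physica A} {\bf 85} (1976), 425--456.

\bibitem{Pe}
L. Pettinari, A finite-range, translation-invariant counterexample to weak Gibbsianity,
arXiv:2610.41871.

\bibitem{PRV}
D. Petz, G. A. Raggio and A. Verbeure, Asymptotics of Varadhan-type and the Gibbs
variational principle, {\it Comm. Math. Phys.} {\bf 121} (1989), 271--282.

\bibitem{We}
M. Wesle, A counterexample to the weak Gibbs and regularity conjectures,
arXiv:2611.06617.

\bibitem{YS}
Y. Yoneta and A. Shimizu, Statistical ensembles for phase coexistence states specified by
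noncommutative additive observables, arXiv:2111.10532.

\end{thebibliography}

\end{document}
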